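\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,enumitem,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{remark}{\par\smallskip\textit{Remark:}}{\par\smallskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\st}{\bm{s}}
\newcommand{\mP}{\bm{P}}
\newcommand{\phiu}{\widetilde{\varphi}}
\newcommand{\Zu}{\widetilde{Z}}
\newcommand{\PM}{P_{\mathrm{miss}}}

\begin{document}

\title{Detection of Random Walks on Graphs:\\ A Short Proof of the Free Energy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agaskar and Lu bounded the error exponent for detecting a random walk in Gaussian noise in terms of the free energy of a random energy model with Markov weights. Their main theorem computes that free energy, and shows that the bound turns positive when the signal-to-noise ratio passes twice the entropy rate of the walk. We give a short elementary proof of the theorem and of the bound, for every irreducible aperiodic chain and every signal strength. The free energy is bounded above by a fractional moment. To bound it below, we take one class of equally likely paths, cut it into blocks, and keep the largest term in each block. The two bounds coincide. Both hold directly in expectation, so the proof needs no large deviation principle, second moment estimate, Gaussian comparison, or uniform integrability.
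\end{abstract}

\begin{IEEEkeywords}
Detecting random walks, error exponent, random energy model, fractional moments, method of types
\end{IEEEkeywords}

\section{Introduction}

Imagine an agent moving through a network according to a known Markov chain. Every node reports a noisy measurement at every time, and the agent slightly raises the mean at the node it occupies. An observer who never sees the path must decide whether the agent is there at all. With the false alarm probability held fixed, how fast does the probability of a miss decay?

The decay rate is a Lyapunov exponent, and no general formula for it is known. Agaskar and Lu \cite{AL} obtained a computable lower bound by giving each path its own independent noise. This turns the likelihood ratio into the partition function of a weighted random energy model (REM). Their main result \cite[Theorem~3]{AL} is an exact formula for the free energy of that model. In this paper we derive the formula, and the resulting detection bound, from three short lemmas.

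\subsection{Related and Prior Work}

The proof in \cite{AL} has several stages. Slepian's lemma removes the correlations between paths. The G\"artner--Ellis theorem and a covering argument, modeled on \cite{DW}, give an almost sure large deviation principle in the plane. Varadhan's lemma then gives an almost sure limit, and uniform integrability, as in \cite{OP}, transfers it to expectations. Bajovi\'c \emph{et al.} \cite{BMV} extended the detection bound to sensors of unequal strength, using Markov types and another large deviation principle. They also review earlier work on the threshold for lattice walks.

The REM is due to Derrida \cite{Derrida}. The usual lower bound on its free energy counts the configurations above an energy level and shows that the count is close to its mean (see, \emph{e.g.}, \cite{Talagrand,AK}). Giardin\`a and Starr \cite{GS} use concentration of measure at high temperature and convexity at low temperature.

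Our upper bound is the well-known fractional moment method. Comets and Vargas \cite{CV} apply it to directed polymers, of which the present likelihood ratio is an instance. Closest to our work is that of Arguin and Kistler \cite{AK} on the REM in a random field. They point out that fractional moments give the sharp upper bound, and remark that they know of no comparably efficient route to the lower bound. Our block argument supplies such a route for the model of \cite{AL}. Its ingredients are familiar: the pigeonhole step belongs to the method of types \cite{DLS}, and grouping a sample into blocks is a folklore way to estimate its largest values. A partition followed by Jensen's inequality also appears in the Sudakov-type bounds of Chu and Raginsky \cite{CR}, where the constants are not sharp.

\subsection{Contributions}

The model and the quantities to be computed are defined in Section~\ref{sec:model}. The results of \cite{AL} that we prove are those listed below. The contribution is the proof.
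\begin{enumerate}[label=(\arabic*),wide=0pt]
\item In Section~\ref{sec:exponent}, we show that the error exponent exists and bound it by a one-dimensional minimum. One line of inequalities covers both the correlated model and the independent one.
\item In Section~\ref{sec:derivation}, after an outline in Section~\ref{sec:ideas}, we show that this minimum equals both the free energy and the variational expression of \cite[Theorem~3]{AL}. A single argument handles both phases, and regular graphs need no separate treatment.
\item In Section~\ref{sec:evaluate}, we read off the threshold and the explicit bounds of \cite[Propositions~6 and~7]{AL}.
\end{enumerate}
No result of \cite{AL} is assumed. Their intermediate large deviation principle is bypassed, and we do not reprove it. The free energy formula uses only textbook facts about the Perron eigenvalue, stated in Section~\ref{sec:model}. Gaussian concentration is used only for the existence of the error exponent and for a remark on almost sure convergence.

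\section{Problem Formulation}
\label{sec:model}

Let $\mP=[p_{ij}]$ be an irreducible aperiodic transition matrix on $M\ge2$ states,\footnote{For $M=1$ there is a single path. Then $\varphi=\phiu=0$, $\eta=\beta^2/2$, and $s(\rho,\xi)$ is finite only at the origin, where it vanishes. Theorem~\ref{thm:main} is then immediate, with an infimum in place of the minimum.} with stationary distribution $\bm{\pi}$ and entropy rate $H=-\sum_{i,j}\pi_ip_{ij}\log p_{ij}$. We have $H>0$, since otherwise each state would have one successor and the chain would be a cycle of period $M$. A path $\st=(s_1,\dots,s_N)$ has probability $P(\st)=\pi_{s_1}p_{s_1s_2}\cdots p_{s_{N-1}s_N}$. All sums over paths run over $\calP^N=\{\st:P(\st)>0\}$.

Fix $\beta>0$. We observe $y_{m,n}$ for $1\le m\le M$ and $1\le n\le N$. Under $\calH_0$ these are independent $\NN(0,1)$ variables. Under $\calH_1$, a path is drawn independently from $P$, and $\beta$ is added to each $y_{s_n,n}$. The likelihood ratio is $L_N=e^{-N\beta^2/2}Z_N$, where
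\[
Z_N=\sum_{\st}P(\st)e^{\beta y_{\st}},\qquad y_{\st}=\sum_{n=1}^N y_{s_n,n}.
\]
Let $\PM$ be the least miss probability among tests with false alarm probability at most $\epsilon\in(0,1)$. The \emph{error exponent} is $\eta=-\lim_N\frac1N\log\PM$.

From now on the observations have their $\calH_0$ law, so each $y_{\st}$ is $\NN(0,N)$. The weighted REM replaces them by \emph{independent} $\NN(0,N)$ variables $x_{\st}$. Its partition function is $\Zu_N=\sum_{\st}P(\st)e^{\beta x_{\st}}$. The two free energies, whose existence we will prove, are
\[
\varphi(\beta)=\lim_{N\to\infty}\frac1N\E\log Z_N,\qquad
\phiu(\beta)=\lim_{N\to\infty}\frac1N\E\log\Zu_N .
\]

For $t\in\R$, let $\mP^{(t)}$ have entries $p_{ij}^t$ where $p_{ij}>0$, and zeros elsewhere. By the Perron--Frobenius theorem \cite[Ch.~8]{HJ}, its spectral radius $\lambda_t$ is a positive simple eigenvalue, with positive left and right eigenvectors $\bm a_t$ and $\bm b_t$. A simple eigenvalue of an analytic matrix function is analytic, with the usual first-order perturbation formula \cite[Ch.~II]{Kato}. Thus $\psi(t)=\log\lambda_t$ is smooth, and we set
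\begin{equation}\label{eq:rho}
\rho_t=\psi'(t)=\frac{\bm a_t^T\bigl(\frac{d}{dt}\mP^{(t)}\bigr)\bm b_t}{\lambda_t\,\bm a_t^T\bm b_t},
\qquad h_t=\psi(t)-t\rho_t .
\end{equation}
At $t=1$ we may take $\bm a_1=\bm\pi$ and $\bm b_1=\bm 1$, so $\psi(1)=0$, $\rho_1=-H$ and $h_1=H$. Since $\bm 1$ lies entrywise between two positive multiples of $\bm b_t$, we also have, for each fixed $t$,
\begin{equation}\label{eq:S}
S_N(t):=\sum_{\st}P(\st)^t=\sum_i\pi_i^t\bigl[(\mP^{(t)})^{N-1}\bm 1\bigr]_i=e^{N\psi(t)+O(1)} .
\end{equation}

Finally, the entropy densities of \cite{AL} are
\begin{equation}\label{eq:s}
s(\rho)=\inf_{u\in\R}\{\psi(u)-u\rho\},\qquad
s(\rho,\xi)=\begin{cases}s(\rho)-\xi^2/2,&\text{if }\xi^2/2\le s(\rho),\\-\infty,&\text{otherwise.}\end{cases}
\end{equation}

\section{The Error Exponent}
\label{sec:exponent}

\subsection{Existence}

The link between testing and the free energy is a standard Chernoff--Stein argument.

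\begin{proposition}\label{prop:exists}
The limit $\varphi(\beta)$ exists and is nonnegative. For every $\epsilon\in(0,1)$, the error exponent exists and equals $\beta^2/2-\varphi(\beta)$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{ap:exists}.
\end{IEEEproof}

\subsection{Upper and Lower Bounds}

Proposition~\ref{prop:exists} already gives $\eta\le\beta^2/2$. For the other direction, define
\[
f(t)=\frac{\psi(t)}{t}+\frac{t\beta^2}{2},\qquad 0<t\le1 .
\]

\begin{lemma}[Fractional moment]\label{lem:frac}
For every $t\in(0,1]$, both $\varphi(\beta)$ and $\limsup_N\frac1N\E\log\Zu_N$ are at most $f(t)$.
\end{lemma}
\begin{IEEEproof}
Jensen's inequality and $(\sum_i c_i)^t\le\sum_i c_i^t$, valid for $c_i\ge0$, give
\begin{equation}\label{eq:frac}
e^{t\,\E\log Z_N}\le\E Z_N^t\le\sum_{\st}P(\st)^t\,\E e^{t\beta y_{\st}}=S_N(t)\,e^{Nt^2\beta^2/2}.
\end{equation}
Take logarithms, divide by $tN$, and use \eqref{eq:S}. Only the marginal law of each $y_{\st}$ was used, so the same computation applies to $\Zu_N$.
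\end{IEEEproof}

Hence $\eta\ge\beta^2/2-\inf f$. It remains to identify $\inf f$.

\section{Main Ideas and Roadmap}
\label{sec:ideas}

This section is informal and is not used in the proofs. A lower bound on a sum of positive terms allows us to discard any of them. We discard twice.

First, we keep only the class of equally likely paths that contributes most to $S_N(t)$. It contains about $e^{Nh_t}$ paths, each of probability about $e^{N\rho_t}$ (Lemma~\ref{lem:class}). Second, we cut this class into blocks of size $e^{N\xi^2/2}$ and keep the largest $x_{\st}$ in each block, whose mean is about $N\xi$ (Lemma~\ref{lem:blocks}). There are about $e^{N(h_t-\xi^2/2)}$ blocks, so the terms that remain have total exponent
\[
h_t-\xi^2/2+\beta\xi+\rho_t .
\]
The number of these terms is deterministic, which is why no count has to be shown to concentrate. The constraint in \eqref{eq:s} says simply that one block must fit inside the class. With $\xi=t\beta$ and the right $t$, the exponent above equals $f(t)$ (Theorem~\ref{thm:main}).

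\section{Rigorous Derivation}
\label{sec:derivation}

\subsection{One class of paths}

\begin{lemma}[Pigeonhole]\label{lem:class}
Fix $t\in\R$. There are nonempty sets $A_N\subset\calP^N$, on each of which $P$ takes a single value $q_N$, such that
\[
\tfrac1N\log q_N\to\rho_t\qquad\text{and}\qquad\tfrac1N\log|A_N|\to h_t .
\]
Moreover, $s(\rho_t)=h_t$, and $\psi$ is convex.
\end{lemma}
\begin{IEEEproof}
The value $P(\st)$ is determined by $s_1$ and the $M^2$ transition counts, so $P$ takes at most $MN^{M^2}$ values on $\calP^N$. Let $A_N$ be a level set of $P$ that contributes most to $S_N(t)$. Put $\alpha_N=\frac1N\log|A_N|$ and $r_N=\frac1N\log q_N$. By \eqref{eq:S} and the bound $|A_N|q_N^u\le S_N(u)$,
\begin{equation}\label{eq:tangent}
\alpha_N+tr_N\to\psi(t),\qquad\alpha_N+ur_N\le\psi(u)+o(1)\quad\text{for each }u\in\R .
\end{equation}
Subtracting gives $(u-t)r_N\le\psi(u)-\psi(t)+o(1)$. With $u=t\pm\delta$, this yields
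\[
\frac{\psi(t)-\psi(t-\delta)}{\delta}\le\liminf_N r_N\le\limsup_N r_N\le\frac{\psi(t+\delta)-\psi(t)}{\delta}.
\]
Letting $\delta\downarrow0$ shows that $r_N\to\rho_t$, and hence $\alpha_N\to h_t$. In the limit, \eqref{eq:tangent} reads $h_t+u\rho_t\le\psi(u)$ for all $u$, with equality at $u=t$. This says that $s(\rho_t)=h_t$. It also says that $\psi$ lies above each of its tangents, so $\psi$ is convex.
\end{IEEEproof}

Convexity gives $\frac{d}{dt}h_t=-t\psi''(t)\le0$ on $(0,1]$, so $h_t\ge H>0$ there. Therefore
\begin{equation}\label{eq:betat}
\beta_t=\frac{\sqrt{2h_t}}{t}
\end{equation}
is a continuous, strictly decreasing bijection from $(0,1]$ onto $[\sqrt{2H},\infty)$.

\subsection{Block maxima and the free energy}

We use the classical estimate for the maximum of $\ell$ independent standard Gaussians, proved in Appendix~\ref{ap:max}:
\begin{equation}\label{eq:max}
\E\max_{i\le\ell}g_i\ge\sqrt{2\log\ell}-3 .
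\end{equation}

\begin{lemma}[Blocks]\label{lem:blocks}
Suppose that $P$ takes the single value $q$ on $A\subset\calP^N$. For every integer $1\le\ell\le|A|$,
\[
\E\log\Zu_N\ge\log\frac{q|A|}{2\ell}+\beta\sqrt N\bigl(\sqrt{2\log\ell}-3\bigr).
\]
\end{lemma}
\begin{IEEEproof}
Choose $k=\lfloor|A|/\ell\rfloor\ge|A|/(2\ell)$ disjoint blocks of $\ell$ paths in $A$. Let $X_j$ be the largest $x_{\st}$ in block $j$. By the inequality of arithmetic and geometric means,
\[
\Zu_N\ge q\sum_{j=1}^ke^{\beta X_j}\ge qk\exp\Bigl(\frac\beta k\sum_{j=1}^kX_j\Bigr).
\]
Take logarithms and expectations, and apply \eqref{eq:max} to each $X_j/\sqrt N$.
\end{IEEEproof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every $\beta>0$, the limit $\phiu(\beta)$ exists, and
\begin{equation}\label{eq:main}
\phiu(\beta)=\sup_{\rho,\xi}\bigl\{s(\rho,\xi)+\beta\xi+\rho\bigr\}=\min_{0<t\le1}f(t).
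\end{equation}
The minimum is attained at $t=1$ if $\beta\le\sqrt{2H}$, and at the solution of $\beta_t=\beta$ otherwise. The error exponent satisfies $\eta\ge\beta^2/2-\phiu(\beta)$.
\end{theorem}
\begin{IEEEproof}
Take $t$ as in the statement and put $\xi_*=t\beta$. Then $\xi_*^2/2\le h_t$, with equality if $t<1$. Let
\[
V=h_t-\xi_*^2/2+\beta\xi_*+\rho_t .
\]
Substituting $\psi(t)=h_t+t\rho_t$ into $f$ gives
\[
f(t)-V=\frac{1-t}{t}\Bigl(h_t-\frac{\xi_*^2}{2}\Bigr)=0 .
\]
Apply Lemma~\ref{lem:blocks} to the set $A_N$ of Lemma~\ref{lem:class}, with $\ell=\min\{|A_N|,\lceil e^{N\xi_*^2/2}\rceil\}$. Since $\frac1N\log\ell\to\xi_*^2/2$, this proves the first inequality below. Lemma~\ref{lem:frac} proves the third:
\[
V\le\liminf_N\tfrac1N\E\log\Zu_N\le\limsup_N\tfrac1N\E\log\Zu_N\le\inf f\le f(t)=V .
\]
Thus $\phiu(\beta)$ exists and equals $f(t)=\min f$.

Next, the expression in braces in \eqref{eq:main} equals $V$ at $(\rho_t,\xi_*)$, because $s(\rho_t)=h_t$. At any point where $s(\rho,\xi)$ is finite it is nonnegative, and hence at most $s(\rho,\xi)/t$. Therefore
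\[
s(\rho,\xi)+\beta\xi+\rho\le\frac{s(\rho)+t\rho}{t}+\Bigl(\beta\xi-\frac{\xi^2}{2t}\Bigr)\le\frac{\psi(t)}{t}+\frac{t\beta^2}{2}=V,
\]
and the supremum is $V$.

Finally, Lemma~\ref{lem:frac} gives $\varphi(\beta)\le\min f=\phiu(\beta)$, and Proposition~\ref{prop:exists} turns this into the bound on $\eta$.
\end{IEEEproof}

\begin{remark}
The convergence $\frac1N\log\Zu_N\to\phiu(\beta)$ also holds almost surely. Indeed, the gradient of $\log\Zu_N$ in the standard Gaussians $x_{\st}/\sqrt N$ is $\beta\sqrt N$ times a probability vector, so \eqref{eq:conc} below and the Borel--Cantelli lemma apply.
\end{remark}

\subsection{Evaluating the bound}
\label{sec:evaluate}

\begin{proposition}\label{prop:explicit}
Write $\chi(\beta)=\beta^2/2-\phiu(\beta)$, so that $\eta\ge\chi(\beta)$. Then $\chi(\beta)=0$ for $\beta\le\sqrt{2H}$, and $\chi(\beta)>0$ for $\beta>\sqrt{2H}$. On $[\sqrt{2H},\infty)$ it is parametrized by $t\in(0,1]$ as
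\[
\beta_t=\frac{\sqrt2}{t}\sqrt{\log\lambda_t-t\rho_t},\qquad
\chi(\beta_t)=\frac{1-2t}{t^2}\log\lambda_t-\frac{1-t}{t}\rho_t .
\]
For the uniform walk on a $K$-regular graph, $H=\log K$, and above the threshold
\[
\chi(\beta)=\frac{\beta^2}{2}-\beta\sqrt{2\log K}+\log K .
\]
\end{proposition}
\begin{IEEEproof}
For $\beta\le\sqrt{2H}$, Theorem~\ref{thm:main} gives $\phiu(\beta)=f(1)=\beta^2/2$. For larger $\beta$ we have $f'(1)=\beta^2/2-H>0$, so $\min f<f(1)$ and $\chi(\beta)>0$. At $\beta=\beta_t$,
\[
\chi(\beta_t)=\frac{(1-t)\beta_t^2}{2}-\frac{\psi(t)}{t}=\frac{(1-t)h_t}{t^2}-\frac{\psi(t)}{t},
\]
and inserting $h_t=\psi(t)-t\rho_t$ gives the parametric form. In the regular case $\mP^{(t)}\bm1=K^{1-t}\bm1$, so $\psi(t)=(1-t)\log K$ and $h_t=\log K$. The minimizer is then $t=\sqrt{2\log K}/\beta$, where $f(t)=\beta\sqrt{2\log K}-\log K$.
\end{IEEEproof}

The behavior for strong signals follows as well. We have $\psi(t)\le\psi(0)$ for $t\ge0$ by \eqref{eq:S}. For $\beta\ge\sqrt{2\log\lambda_0}$, evaluating $f$ at $t=\sqrt{2\log\lambda_0}/\beta$ therefore gives
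\[
\frac{\beta^2}{2}-\beta\sqrt{2\log\lambda_0}\le\eta\le\frac{\beta^2}{2}.
\]

\section{Conclusions}

We have computed the free energy of the Markov-weighted REM by matching a fractional moment with an average of block maxima. The detection bound of Agaskar and Lu, in explicit form, comes from the fractional moment alone. The blocks show that this bound is exact for the independent model. Any improvement in the estimate of $\varphi$ must therefore use the correlations between paths.

\appendix

\subsection{Proof of Proposition~\ref{prop:exists}}
\label{ap:exists}

Let $\pi_{\min}=\min_i\pi_i>0$. Concatenated paths satisfy $P(\st\st')\le P(\st)P(\st')/\pi_{\min}$. Hence $Z_{N+N'}\le Z_NZ'_{N'}/\pi_{\min}$, where $Z'_{N'}$ is built from the last $N'$ observation times and has the law of $Z_{N'}$. So $\E\log Z_N-\log\pi_{\min}$ is subadditive in $N$. Jensen's inequality gives $\E\log Z_N\ge\beta\sum_{\st}P(\st)\E y_{\st}=0$. By Fekete's lemma, $\varphi(\beta)$ exists and is nonnegative.

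The Gaussian concentration inequality \cite[Theorem~5.6]{BLM} states that a $C$-Lipschitz function $F$ of a standard Gaussian vector satisfies
\begin{equation}\label{eq:conc}
\Pr(|F-\E F|\ge r)\le2e^{-r^2/(2C^2)},\qquad r>0 .
\end{equation}
For each $n$, the derivatives $\partial\log Z_N/\partial y_{m,n}$ are nonnegative and sum over $m$ to $\beta$. Thus $\log Z_N$ is $\beta\sqrt N$-Lipschitz. Put $\kappa=\beta^2/2-\varphi(\beta)$ and fix $\delta>0$. By \eqref{eq:conc}, the event
\[
T_N=\bigl\{e^{-N(\kappa+\delta)}\le L_N\le e^{-N(\kappa-\delta)}\bigr\}
\]
has probability tending to one under $\calH_0$.

The test that accepts $\calH_0$ exactly on $T_N$ meets the false alarm constraint for large $N$. Its miss probability is $\E[L_N\mathbf 1_{T_N}]\le e^{-N(\kappa-\delta)}$. Conversely, suppose a test accepts $\calH_0$ with conditional probability $w$ given the data, where $\E w\ge1-\epsilon$. Its miss probability is
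\[
\E[L_Nw]\ge e^{-N(\kappa+\delta)}\,\E[w\mathbf 1_{T_N}]\ge e^{-N(\kappa+\delta)}\bigl(\Pr(T_N)-\epsilon\bigr).
\]
Letting $N\to\infty$ and then $\delta\downarrow0$ gives $\eta=\kappa$.

\subsection{Proof of \eqref{eq:max}}
\label{ap:max}

Let $G=\max_{i\le\ell}g_i$ and $a=\sqrt{2\log\ell}-2$. We must show that $\E G\ge a-1$. This is clear for $a\le0$, since $\E G\ge\E g_1=0$. For $a>0$, integrating the Gaussian density over $[a,a+1]$ gives
\[
\ell\Pr(g_1\ge a)\ge\frac{e^{(a+2)^2/2-(a+1)^2/2}}{\sqrt{2\pi}}=\frac{e^{a+3/2}}{\sqrt{2\pi}}\ge a .
\]
By independence, $\Pr(G<a)\le e^{-a}$. Since $G\ge a\mathbf 1_{\{G\ge a\}}-\max\{-g_1,0\}$, we conclude that $\E G\ge a-ae^{-a}-(2\pi)^{-1/2}\ge a-1$.

\begin{thebibliography}{99}

\bibitem{AL} A.~Agaskar and Y.~M. Lu, ``Optimal detection of random walks on graphs: Performance analysis via statistical physics,'' arXiv:1504.06924, 2015.

\bibitem{DW} T.~C. Dorlas and J.~R. Wedagedera, ``Large deviations and the random energy model,'' \emph{Int. J. Mod. Phys. B}, vol.~15, 2001.

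\bibitem{OP} E.~Olivieri and P.~Picco, ``On the existence of thermodynamics for the random energy model,'' \emph{Commun. Math. Phys.}, vol.~96, pp.~125--144, 1984.

\bibitem{BMV} D.~Bajovi\'c, J.~M.~F. Moura, and D.~Vukobratovi\'c, ``Detecting random walks on graphs with heterogeneous sensors,'' \emph{IEEE Trans. Inf. Theory}, 2019, arXiv:1707.06900.

\bibitem{Derrida} B.~Derrida, ``Random-energy model: An exactly solvable model of disordered systems,'' \emph{Phys. Rev. B}, vol.~24, pp.~2613--2626, 1981.

\bibitem{Talagrand} M.~Talagrand, \emph{Spin Glasses: A Challenge for Mathematicians}. Springer, 2003.

\bibitem{AK} L.-P. Arguin and N.~Kistler, ``Microcanonical analysis of the random energy model in a random magnetic field,'' arXiv:1402.2223, 2014.

\bibitem{GS} C.~Giardin\`a and S.~Starr, ``Variational bounds for the generalized random energy model,'' \emph{J. Stat. Phys.}, vol.~127, 2007, arXiv:math-ph/0601068.

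\bibitem{CV} F.~Comets and V.~Vargas, ``Majorizing multiplicative cascades for directed polymers in random media,'' \emph{ALEA}, vol.~2, 2006, arXiv:math/0510525.

\bibitem{DLS} L.~D. Davisson, G.~Longo, and A.~Sgarro, ``The error exponent for the noiseless encoding of finite ergodic Markov sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, 1981.

\bibitem{CR} Y.~Chu and M.~Raginsky, ``Talagrand meets Talagrand: Upper and lower bounds on expected soft maxima of Gaussian processes with finite index sets,'' arXiv:2502.06709, 2025.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, 2nd~ed. Cambridge University Press, 2012.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd~ed. Springer, 1976.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

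\end{thebibliography}

\end{document}
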